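\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{Dark Radiation and Annihilating Decay Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy matter that decays into Standard Model neutrinos during Big Bang Nucleosynthesis (BBN) can provide dark radiation without any new light particle. We constrain this scenario through the neutrons created when the decay neutrinos annihilate with one another. To do so, we prove a closed-form lower bound on the neutrino cascade which holds for any oscillation Hamiltonian. We combine it with measured hadron multiplicities, a linear estimate of the nuclear response and the primordial deuterium abundance. For a lifetime of $10^3$~s and masses of 10, 30 and 100~GeV we find $\Delta\Neff<2.8\times10^{-3}$, $1.5\times10^{-3}$ and $1.9\times10^{-3}$. These limits are about 35 to 65 times stronger than the best direct limit on $\Delta\Neff$. We give results for lifetimes from $10^2$ to $3\times10^3$~s, which recent analyses of this process do not cover.
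\end{abstract}

\section{Introduction}
\label{sec:intro}

The radiation content of the early Universe is now known to a few per cent. It is expressed through the effective number of neutrinos, $\Neff=3.044+\Delta\Neff$, and a positive $\Delta\Neff$ is called dark radiation. Such an excess can come from the decay of non-relativistic matter~\cite{FM}. In Ref.~\cite{GNS}, Gonzalez-Garcia, Niro and Salvado took the decay products to be Standard Model (SM) neutrinos. For any mass above about 10~MeV, their fit to the cosmological data of 2012 gave
\begin{equation}
\Delta\Neff^{\rm CMB}=0.50^{+0.30}_{-0.19}\,,\qquad
\log_{10}(\tau/{\rm s})=2.9^{+1.7}_{-1.0}\,,
\label{eq:old}
\end{equation}
where $\tau$ is the lifetime and CMB stands for the Cosmic Microwave Background.

The preference for an excess has since disappeared. Present CMB data give $\Neff=2.81\pm0.12$~\cite{SPT}. For a constant $\Neff$, the tightest combinations with the light elements~\cite{Yeh,GH} give
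\begin{equation}
\Delta\Neff\lesssim0.1\qquad(95\%~{\rm C.L.})\,.
\label{eq:direct}
\end{equation}

Stronger limits follow from the reactions of the decay neutrinos. In Ref.~\cite{Chang}, the authors obtained BBN limits for masses up to 10~GeV, driven by $\bar\nu_ep\to ne^+$, removing each energetic neutrino at its first collision. The Monte Carlo method of Ref.~\cite{DSMC} follows the full neutrino transport and includes pion production; see Ref.~\cite{Ovch} for an application to masses of a few hundred MeV. For heavier relics, Refs.~\cite{Kanzaki,Hambye} studied scattering on the thermal background and the visible particles emitted in the decay itself.

The decay neutrinos also annihilate with one another. This was considered long ago, in simplified settings and with the abundance data of the time~\cite{FG,GSS,dLS}. The work closest to ours is Ref.~\cite{B25}. Its authors showed that the resulting nucleons give the leading constraint over a wide region at and below the electroweak scale, for $\tau\gtrsim10^4$~s. They postponed shorter lifetimes, and the later analysis of short lifetimes in Ref.~\cite{B26} leaves out the neutrino channel. To our knowledge there is therefore no current limit from this process at the lifetime in Eq.~(\ref{eq:old}).

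In this paper we derive such a limit. The main obstacle is that a neutrino of tens of GeV scatters repeatedly at these times, while its flavour oscillates. In Sec.~\ref{sec:frame} we bound the outcome of this cascade from below, and with it the neutron production rate. These inequalities are exact consequences of the kinetic equation. In Sec.~\ref{sec:analysis} we add the hadronic and nuclear inputs, which are empirical or approximate, and obtain the limits. We conclude in Sec.~\ref{sec:conclu}.

\section{Decaying Matter and its Neutrinos}
\label{sec:frame}

We consider a non-relativistic particle of mass $10~{\rm GeV}\le m\le100$~GeV, with initial number-to-entropy ratio $Y$. It decays into two neutrinos, populating all flavours of $\nu$ and $\bar\nu$ equally. Its density will be too small to alter the expansion. After $e^\pm$ annihilation the thermal neutrinos then have
\begin{equation}
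T_\nu=0.82~{\rm MeV}\,(t/{\rm s})^{-1/2}\,,\qquad
\rho_\nu=\frac{7\pi^2}{40}T_\nu^4\,.
\label{eq:bg}
\end{equation}

In units of the energy of one thermal flavour, the decays in an interval $dt_i$ inject $3\rho_{dec}\,dt_i/(\tau\rho_\nu)=\Delta N_0\,p(t_i)\,dt_i$, where
\begin{equation}
\Delta N_0=8.85\,\frac{mY}{\rm MeV}\left(\frac{\tau}{\rm s}\right)^{1/2},\qquad
p(t_i)=\frac{2}{\sqrt\pi}\,\frac{t_i^{1/2}}{\tau^{3/2}}\,e^{-t_i/\tau}\,.
\label{eq:N0}
\end{equation}
The function $p$ has unit integral, so $\Delta N_0$ is the final dark radiation if the neutrinos stream freely, as in Ref.~\cite{GNS}. Collisions pass part of this energy to the photons. Hence $\Delta\Neff^{\rm CMB}\le\Delta N_0$, and a limit on $\Delta N_0$ constrains both the abundance and the dark radiation.

\subsection{Boltzmann Equations for the Decay Neutrinos}

We need neutrinos with energy $E$ above a few GeV, so corrections of order $T_\nu/E$ and Pauli blocking are negligible. Collisions with thermal particles are described by the Fermi theory, and the two outgoing particles carry energies $uE$ and $(1-u)E$. Table~\ref{tab:proc} lists the purely neutrino processes in units of $\sigma_0=G_F^2s/2\pi$. Their integrals agree with Table~1 of Ref.~\cite{B25}.

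\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Process ($\beta\ne\alpha$) & $\sigma_0^{-1}d\sigma/du$ & Channels\\
\hline\hline
$\nu_\alpha\nu_\beta\to\nu_\alpha\nu_\beta$ & $1$ & 2\\
$\nu_\alpha\nu_\alpha\to\nu_\alpha\nu_\alpha$ & $2$ & 1\\
$\nu_\alpha\bar\nu_\beta\to\nu_\alpha\bar\nu_\beta$ & $u^2$ & 2\\
$\nu_\alpha\bar\nu_\alpha\to\nu_\alpha\bar\nu_\alpha$ & $4u^2$ & 1\\
$\nu_\alpha\bar\nu_\alpha\to\nu_\beta\bar\nu_\beta$ & $u^2$ & 2\\
\hline
\end{tabular}
\caption{Collisions of an energetic $\nu_\alpha$ with thermal neutrinos. The first final particle has energy fraction $u$. The total cross section is $20\sigma_0/3$.}
\label{tab:proc}
\end{table}

For a target of energy $\omega$ we have $s=2E\omega(1-\cos\theta)$, and the flux factor is $1-\cos\theta$. Since $\langle(1-\cos\theta)^2\rangle=4/3$, the cross section $\sigma_0$ on one thermal helicity state gives the rate
\begin{equation}
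\Gamma_0(E)=\frac{G_F^2}{\pi}\,E\,w_1\,,\qquad w_1=\frac{7\pi^2}{180}T_\nu^4\,,
\end{equation}
where $w_1$ is the enthalpy density of that state. Rates on $e^\pm$ carry the extra factor $r=(\rho_e+P_e)/4w_1$.

The flavour average of the neutrino--electron coupling $4(g_L^2+g_R^2)$ is $c=1-\frac43\sin^2\theta_W+8\sin^4\theta_W=1.12$. Averaged over flavour and in units of $\Gamma_0$, the remaining rates are:
\begin{itemize}
\item at most $c/3$ for each of $\nu\bar\nu\to e^+e^-$ and $\nu\bar\nu\to\mu^+\mu^-$;
\item at most $8/9$ for $\nu\bar\nu\to e\mu$;
\item $4cr/3$ for elastic scattering on $e^\pm$;
\item at most $16r/9$ for muon production on $e^\pm$.
\end{itemize}
The upper values are those for massless leptons. We count only decays at $t_i\ge250$~s, when $r\lesssim0.12$. The mean $s$ in collisions with thermal neutrinos is then about $12ET_\nu\lesssim0.03$~GeV$^2$, and hadron production on the background is negligible. The total flavour-averaged rate is thus below $A\Gamma_0$, with
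\begin{equation}
8.30+3.27\,r<A\equiv9\,.
\label{eq:A}
\end{equation}
Collisions between two decay neutrinos are suppressed by $\Delta N_0$. At the limits found below they change the total rate by a few per cent at most, even near the $Z$ pole, and we omit them from the transport.

The transport is then linear, and we can follow each decay time $t_i$ separately. Let $E_0(t)=(m/2)(t_i/t)^{1/2}$ be the energy of an unscattered neutrino, and define
\begin{equation}
z=\frac{E}{E_0(t)}\,,\qquad
x=\int_{t_i}^t\Gamma_0(E_0)\,dt'
=3.81\,\frac{m/{\rm GeV}}{t_i/{\rm s}}\left[1-\Big(\frac{t_i}{t}\Big)^{3/2}\right].
\label{eq:x}
\end{equation}
The comoving spectra of $\nu$ and $\bar\nu$ are positive semidefinite $3\times3$ flavour matrices $\varrho(z,x)$ and $\bar\varrho(z,x)$, in the convention of Ref.~\cite{SR}. We normalize both to $\delta(1-z)\mathbf 1$ at $x=0$. They obey
\begin{align}
\partial_x\varrho={}&-i[\Omega,\varrho]-\frac z2\{L,\varrho\}+Q\nonumber\\
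&+\int_z^1dz'\Big[(1+u^2)\big(5\varrho+\mathbf 1\,\Tr\varrho\big)
+2(1-u)^2\big(\bar\varrho+\mathbf 1\,\Tr\bar\varrho\big)\Big]_{z'}\,,
\label{eq:QKE}
\end{align}
with $u=z/z'$, and the same equation with $\nu$ and $\bar\nu$ exchanged. Here $\Omega(z,x)$ is the Hermitian oscillation Hamiltonian, including refraction. The loss matrix satisfies $\Tr L\le3A$. The term $Q\ge0$ contains the neutrinos returned by the other processes.

The second line follows from Table~\ref{tab:proc}. Neutrino--neutrino scattering and the thermal bath are $U(3)$ invariant, so only the matrices and their traces can appear. An incoming $\nu_\alpha$ yields $\nu_\alpha$ with weight $6(1+u^2)$ and each $\nu_\beta$ with weight $1+u^2$. It yields $\bar\nu_\alpha$ with weight $4(1-u)^2$ and each $\bar\nu_\beta$ with weight $2(1-u)^2$. This fixes the four coefficients.

\subsection{Lower Bound on the Cascade}
\label{sec:cascade}

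We first remove the flavour structure. For a positive semidefinite matrix let $D[M]=(\det M)^{1/3}$. The arithmetic--geometric mean inequality and Minkowski's determinant inequality give
\begin{equation}
\Tr M\ge3D[M]\,,\quad \Tr MM'\ge3D[M]D[M']\,,\quad D[M+M']\ge D[M]+D[M']\,.
\label{eq:det}
\end{equation}
The last inequality extends to integrals, because $D$ is concave and homogeneous.

Expand the solution of Eq.~(\ref{eq:QKE}) in the number of collisions. Every term is positive semidefinite, so dropping $Q$ can only lower the result. Between collisions $\varrho\to K\varrho K^\dagger$, where $\partial_xK=(-i\Omega-zL/2)K$. By Liouville's formula,
\begin{equation}
|\det K|^{2/3}=\exp\Big(-\frac z3\int\Tr L\,dx\Big)\ge e^{-Az\Delta x}\,,
\end{equation}
whatever $\Omega$ may be. At a collision, suppose that $D[\varrho]$ and $D[\bar\varrho]$ are both at least $d$. By Eq.~(\ref{eq:det}), the square bracket in Eq.~(\ref{eq:QKE}) then has $D\ge b(u)\,d$, with
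\begin{equation}
b(u)=8(1+u^2)+8(1-u)^2=16(1-u+u^2)\,.
\end{equation}
Induction on the number of collisions, followed by summation with Eq.~(\ref{eq:det}), gives
\begin{equation}
D[\varrho],\ D[\bar\varrho]\ \ge\ n\,,\qquad
\partial_xn=-Azn+\int_z^1b(z/z')\,n(z')\,dz'\,,
\label{eq:scalar}
\end{equation}
where $n(z,0)=\delta(1-z)$. For the unscattered line the inequality refers to the coefficient of the delta function.

Next we bound the scalar solution. Introduce the number of neutrinos above $z$ and their energy in excess of $z$,
\begin{equation}
N(z)=\int_z^1n\,dz'\,,\qquad G(z)=\int_z^1(z'-z)\,n\,dz'=\int_z^1N\,dz'\,,
\end{equation}
both including the line at $z'=1$. Integrating Eq.~(\ref{eq:scalar}), we find
\begin{equation}
\partial_xN(z)=\int_z^1dz'\,z'n(z')\left[\int_{z/z'}^1b(u)\,du-A\right].
\end{equation}
The kernel satisfies
\begin{equation}
\int_u^1b(u')\,du'=13(1-u)+\tfrac13(1-u)(1-4u)^2\ \ge\ 13(1-u)\,.
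\end{equation}
Since $n\ge0$, it follows that
\begin{equation}
\partial_XN+zN\ge\gamma\int_z^1N\,dz'\,,\qquad X=Ax\,,\quad\gamma=\frac{13}{A}-1\,.
\label{eq:ineq}
\end{equation}
For $0\le\gamma\le1$, and with $y=X(1-z)$, this implies
\begin{equation}
N\ge N_-\equiv e^{-Xz}(1+y)^{\gamma}\,,\qquad
G\ge G_-\equiv(1-z)\,e^{-Xz}(1+y)^{\gamma-1}\,.
\label{eq:main}
\end{equation}

To prove Eq.~(\ref{eq:main}), we differentiate:
\begin{equation}
\partial_XN_-+zN_-=\gamma\,G_-\,,\qquad
-\partial_zG_-=N_-\left[1-\frac{(1-\gamma)\,y}{(1+y)^2}\right]\le N_-\,.
\end{equation}
As $G_-(1)=0$, the second relation gives $G_-\le\int_z^1N_-\,dz'$. The difference $\delta N=N-N_-$ therefore satisfies Eq.~(\ref{eq:ineq}). It vanishes at $X=0$, so
\begin{equation}
\delta N(z,X)\ge\gamma\int_0^XdX'\,e^{-z(X-X')}\int_z^1\delta N(z',X')\,dz'\,.
\end{equation}
Let $\mu(X)=\sup_z\max(-\delta N,0)$, which is at most $(1+X)^\gamma$. Then $\mu(X)\le\gamma\int_0^X\mu\,dX'$, and Gr\"onwall's lemma gives $\mu=0$. Hence $N\ge N_-$, and $G\ge\int_z^1N_-\,dz'\ge G_-$, as claimed.

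The form of $N_-$ is modelled on the solution for uniform binary fragmentation~\cite{ZM}, which is the case $\gamma=1$. Little is lost in the bound. With only the processes of Table~\ref{tab:proc} we would have $A=20/3$ and exactly $G(0)=1$, while Eq.~(\ref{eq:main}) gives $(1+X)^{-1/20}$. For $A=9$ we have $\gamma=4/9$, so the neutrinos keep at least a fraction $(1+X)^{-5/9}$ of their comoving energy. Removing them at the first collision would leave $e^{-X}$.

\subsection{Neutron Production}

Two decay neutrinos annihilate into hadrons through the $Z$ boson, with cross section $\Sigma_hG_F^2s/6\pi$. Let $\xi(s)$ be the mean number of neutrons per event, not counting antineutrons. We show in Sec.~\ref{sec:inputs} that the data support
\begin{equation}
s\,\Sigma_h(s)\,\xi(s)\ge s-s_0\,,\qquad s_0=25~{\rm GeV}^2\,,
\label{eq:had}
\end{equation}
for $s\le(100~{\rm GeV})^2$. For energies $E$ and $E'$, the angular average is
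\begin{equation}
\big\langle(1-\cos\theta)(s-s_0)\big\rangle=\tfrac83\,(EE'-E_c^2)\,,\qquad
E_c=\sqrt{3s_0/8}=3.06~{\rm GeV}\,.
\end{equation}

The $Z$ coupling is flavour blind, so the rate contains $\Tr\varrho(E)\bar\varrho(E')$, with each matrix summed over decay times. By Eqs.~(\ref{eq:det}) and~(\ref{eq:scalar}), it is at least the rate for six equally populated species that follow the scalar spectrum. Let $d\mathcal N$ be their total number density. The three $\nu\bar\nu$ pairings give a factor $3/36$. Keeping only $E,E'>E_c$, the number of neutrons produced per unit volume and time obeys
\begin{equation}
R_n\ge\frac{G_F^2}{27\pi}\iint_{E,E'>E_c}d\mathcal N\,d\mathcal N'\,(EE'-E_c^2)
=\frac{G_F^2\rho_0^2}{27\pi}\;U(U+2V)\,.
\end{equation}
Here $\rho_0=\Delta N_0\,\rho_\nu/3$, $U=\int p\,G\,dt_i$ and $V=\int p\,zN\,dt_i$, evaluated at
\begin{equation}
z=\frac{2E_c}{m}\Big(\frac{t}{t_i}\Big)^{1/2}.
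\label{eq:z}
\end{equation}

We now insert Eq.~(\ref{eq:main}). The Cauchy--Schwarz inequality gives $U(U+2V)\ge F^2$, with
\begin{equation}
F(t)=\int_{250\,{\rm s}}^{t}p(t_i)\,g\,dt_i\,,\qquad
g=\sqrt{G_-(G_-+2zN_-)}=\frac{e^{-Xz}\sqrt{(1-z)(1+z+2zy)}}{(1+y)^{5/9}}\,,
\label{eq:F}
\end{equation}
and $g=0$ for $z\ge1$. A baryon-to-photon ratio of $6.12\times10^{-10}$ and a hydrogen mass fraction of $0.753$ give $n_H=3.09\times10^{-10}\,T_\nu^3$. Writing $t_3=t/10^3$~s, we obtain
\begin{equation}
\frac{R_n}{n_H}\ge0.0307~{\rm s}^{-1}\;\Delta N_0^2\;F(t)^2\;t_3^{-5/2}\,.
\label{eq:Rn}
\end{equation}
The mass enters only through $F$. This is because the growth of the cross section with $EE'$ compensates the smaller number of neutrinos from a heavier relic.

\section{Analysis}
\label{sec:analysis}

\subsection{Cosmological, Hadronic and Nuclear Inputs}
\label{sec:inputs}

We use the measured abundance $10^5\,{\rm D/H}=2.508\pm0.029$~\cite{PDG}. For standard BBN we take $2.439\pm0.037$~\cite{Pitrou}. This lies at the low end of current predictions and so leaves the most room for extra deuterium. Adding the errors in quadrature, we require at $2\sigma$
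\begin{equation}
\delta({\rm D/H})<1.7\times10^{-6}\,.
\label{eq:budget}
\end{equation}

For the $u,d,s,c$ quarks, $\Sigma_h=12\sum_q(g_L^2+g_R^2)=7.9$. The $b$ quark and the $Z$ propagator increase this value in our range of $s$. We take the neutron yield to equal the proton yield in $e^+e^-$ annihilation, as suggested by isospin. Compared with the photon, the $Z$ favours down-type quarks and hence neutrons. Equation~(\ref{eq:had}) then requires a $p+\bar p$ multiplicity of at least $0.253\,(1-s_0/s)$. This is $0$, $0.12$ and $0.19$ at $\sqrt s=5$, 7 and 10~GeV, and it never exceeds $0.26$. The measured values are roughly $0.15$ at 5--7~GeV~\cite{MarkII}, and $0.25$, $0.64$ and $1.05$ at about 10, 30 and 91~GeV~\cite{PDG}.

The nucleons are born fast and are slowed by nuclear collisions in much less than a neutron lifetime. On the way they break up $^4$He, as do the antinucleons. This is known to increase the deuterium yield~\cite{RS,KKM}. We leave that gain out and count only the primary neutrons produced in the window $1\le t_3\le4$.

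To estimate their effect we linearize the nuclear network, treating $n$ and T as quasi-static~\cite{ESD}. Let $v_j(t)$ be the change in the final number of deuterons when one particle $j=n,{\rm D},{\rm T},{}^3{\rm He}$ is added at time $t$, and write $v_3$ for $^3$He. With the rates of Table~\ref{tab:rates},
\begin{align}
v_T&=v_n-v_D\,,\label{eq:vT}\\
(\Gamma_{np}+\Gamma_{n3}+\Gamma_\beta)\,v_n&=\Gamma_{np}v_D+\Gamma_{n3}(v_T-v_3)\,,\label{eq:vn}\\
\dot v_D&=\Gamma_{ddn}(2v_D-v_n-v_3)+\Gamma_{ddp}(2v_D-v_T)\nonumber\\
&\quad+\Gamma_{dp}(v_D-v_3)+\Gamma_{d3}(v_D+v_3)\,,\label{eq:vD}
\end{align}
and $v_D(\infty)=1$. Equation~(\ref{eq:vT}) expresses the fast reaction ${\rm T\,D}\to n\,{}^4{\rm He}$.

\begin{table}[t]
\centering
\begin{tabular}{llc}
\hline
Reaction & Symbol & Rate [s$^{-1}$]\\
\hline\hline
$n\,p\to{\rm D}\,\gamma$ & $\Gamma_{np}$ & $3.5\times10^{-2}$\\
$n\,{}^3{\rm He}\to p\,{\rm T}$ & $\Gamma_{n3}$ & $7\times10^{-3}$\\
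$n$ decay & $\Gamma_\beta$ & $1.14\times10^{-3}$\\
${\rm D\,D}\to n\,{}^3{\rm He}$ & $\Gamma_{ddn}$ & $1.7\times10^{-4}$\\
${\rm D\,D}\to p\,{\rm T}$ & $\Gamma_{ddp}$ & $1.6\times10^{-4}$\\
${\rm D}\,p\to{}^3{\rm He}\,\gamma$ & $\Gamma_{dp}$ & $1.2\times10^{-4}$\\
${\rm D}\,{}^3{\rm He}\to p\,{}^4{\rm He}$ & $\Gamma_{d3}$ & $2.0\times10^{-4}$\\
\hline
\end{tabular}
\caption{Rates per neutron or deuteron at $t=10^3$~s, from the fits of Ref.~\cite{SKM}. We use $T=36$~keV, $n_H=7.0\times10^{17}$~cm$^{-3}$, and the approximate standard abundances at that time, ${\rm D/H}=3.5\times10^{-5}$ and ${}^3{\rm He/H}=1.1\times10^{-5}$.}
\label{tab:rates}
\end{table}

An added $^3$He nucleus costs one deuteron if it burns. This happens with probability about $0.3$ at $t_3=1$ and less later, so $-v_D/2\lesssim v_3\le0$. Equations~(\ref{eq:vT}) and~(\ref{eq:vn}) then give $v_n\gtrsim0.8\,v_D/(1+0.033\,t_3^{3/2})$. This exceeds $v_D/2$ for as long as deuterium burning matters. From Eq.~(\ref{eq:vD}),
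\begin{equation}
\frac{\dot v_D}{v_D}\lesssim2\Gamma_{ddn}+\tfrac52\Gamma_{ddp}+\tfrac32\Gamma_{dp}+\Gamma_{d3}
\lesssim1.12\times10^{-3}~{\rm s}^{-1}\;t_3^{-5/2}\,.
\end{equation}
The time dependence reflects the dilution, $n_H\propto T^3$, and a further fall of about $T^2$ in the rate coefficients and abundances. Integrating,
\begin{equation}
v_n\gtrsim\frac{0.8\,\exp(-0.75\,t_3^{-3/2})}{1+0.033\,t_3^{3/2}}\,,
\end{equation}
which equals $0.37$, $0.56$ and $0.58$ at $t_3=1$, 2 and 4. This is an estimate, and we adopt the smaller value $v_n=1/3$ throughout the window.

Other effects on deuterium are small at the abundances we reach. The faster expansion slightly raises D/H. Photon heating changes the baryon-to-photon ratio by a fraction below $0.2\,\Delta N_0$. Photodissociation starts only near $5\times10^4$~s. The electromagnetic energy released after that time, at the rate $c\Gamma_0/3$, is below $10^{-11}$~GeV per photon, too little to matter~\cite{KKMT}.

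\subsection{Results}

Integrating Eq.~(\ref{eq:Rn}) over the window with $v_n=1/3$, we find
\begin{equation}
\delta({\rm D/H})\gtrsim6.8\,\Delta N_0^2\;I(m,\tau)\,,\qquad
I=\frac32\int_1^4F^2\,t_3^{-5/2}\,dt_3\,.
\end{equation}
With Eq.~(\ref{eq:budget}) this gives our main result,
\begin{equation}
\Delta\Neff^{\rm CMB}\le\Delta N_0<\frac{5.0\times10^{-4}}{\sqrt{I(m,\tau)}}\,.
\label{eq:limit}
\end{equation}
The function $I$ is fixed by Eqs.~(\ref{eq:N0}), (\ref{eq:x}), (\ref{eq:z}) and~(\ref{eq:F}), with $X=9x$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|c||c|}
\hline
$m$ [GeV] & $\tau$ [s] & $F_1$ & $F_2$ & $F_4$ & Limit on $\Delta N_0$\\
\hline
10 & 300 & 0.172 & 0.068 & 0.006 & $4.5\times10^{-3}$\\
   & 1000 & 0.150 & 0.223 & 0.174 & $2.8\times10^{-3}$\\
   & 3000 & 0.048 & 0.114 & 0.205 & $5.3\times10^{-3}$\\
\hline
30 & 100 & 0.058 & 0.036 & 0.019 & $1.2\times10^{-2}$\\
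   & 300 & 0.295 & 0.264 & 0.191 & $2.0\times10^{-3}$\\
   & 1000 & 0.219 & 0.416 & 0.521 & $1.5\times10^{-3}$\\
   & 3000 & 0.068 & 0.185 & 0.398 & $3.2\times10^{-3}$\\
\hline
100 & 100 & 0.038 & 0.025 & 0.015 & $1.8\times10^{-2}$\\
   & 300 & 0.212 & 0.189 & 0.145 & $2.8\times10^{-3}$\\
   & 1000 & 0.169 & 0.328 & 0.421 & $1.9\times10^{-3}$\\
   & 3000 & 0.053 & 0.151 & 0.341 & $3.9\times10^{-3}$\\
\hline
\end{tabular}
\caption{Upper limits from Eq.~(\ref{eq:limit}). $F_k$ is the value of $F$ at $t_3=k$.}
\label{tab:results}
\end{table}

The limits are listed in Table~\ref{tab:results}. The integrals were evaluated by hand with Simpson's rule, to a few per cent. For $F$ we used steps of $\frac12\ln2$ in $\ln t_i$. For $m=10$~GeV the threshold lies inside the range, and we used four equal steps in $\sqrt{-\ln z}$ instead. For $I$ the rule reads $I\simeq0.347\,(F_1^2+\sqrt2\,F_2^2+F_4^2/8)$.

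As an example, take $m=30$~GeV and $\tau=t=10^3$~s. At $t_i=250$, 354, 500, 707 and 1000~s we have
\begin{align*}
g&=0.167,\ 0.341,\ 0.538,\ 0.742,\ 0.979\,,\\
t_i\,p&=0.110,\ 0.167,\ 0.242,\ 0.331,\ 0.415\,,
\end{align*}
which gives $F_1=0.219$.

At $\tau=10^3$~s the limits are about 35 to 65 times below Eq.~(\ref{eq:direct}), and 180 to 330 times below the best fit in Eq.~(\ref{eq:old}). In terms of the abundance they read
\begin{equation}
mY<(10,\ 5.4,\ 6.8)\times10^{-9}~{\rm GeV}\qquad{\rm for}\qquad m=(10,\ 30,\ 100)~{\rm GeV}\,.
\end{equation}
Reference~\cite{GNS} quotes instead $\rho_{dec}/\rho_\gamma$ at $t_0=10^{-4}$~s, with the approximate relation $\Delta N_0=3.90\,(\tau/t_0)^{1/2}\rho_{dec}/\rho_\gamma$. In that variable all three masses have $\log_{10}(\rho_{dec}/\rho_\gamma)<-6.6$, to be compared with the fitted value $-4.61$.

At $m=10$~GeV our range meets that of Ref.~\cite{Chang}, and we can compare the two neutron sources on equal terms. For $\bar\nu_ep\to ne^+$, the ratio $\sigma/E$ peaks near 200~MeV at about $5.2\times10^{-42}$~cm$^2$/MeV~\cite{SV}. Let us give every $\bar\nu_e$ this value and ignore absorption. For $\tau=10^3$~s, the number of neutrons per proton made in our window is then
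\begin{equation}
\int dt\,\Big(\frac\sigma E\Big)_{\max}\frac{\rho_0(t)}{6}\int_0^tp\,dt_i\simeq4.4\times10^{-4}\,\Delta N_0\,.
\end{equation}
With the same nuclear response and data, this process cannot exclude $\Delta N_0<1.2\times10^{-2}$. Annihilation therefore gives a limit at least four times stronger already at 10~GeV.

The cascade bound matters most for large masses and short lifetimes. For $m=100$~GeV and $\tau=100$~s, keeping only unscattered neutrinos would replace $g$ by $e^{-X}\sqrt{1-z^2}$. This lowers $F_1$ from $0.038$ to $0.0016$, and nothing would be gained over Eq.~(\ref{eq:direct}).

Finally, the signal is quadratic in the abundance, so the limits depend only on the square root of the inputs of Sec.~\ref{sec:inputs}. If the product $\xi v_n$ were half the adopted value, they would weaken by a factor $1.4$. Including helium break-up, the neutrons made outside the window and the larger multiplicities at high $s$ would strengthen them.

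\section{Conclusions}
\label{sec:conclu}

We have constrained the dark radiation that heavy matter can produce by decaying into SM neutrinos during BBN. The constraint comes from the neutrons made in the annihilation of these neutrinos, which are captured into deuterium. It rests on Eq.~(\ref{eq:main}), a lower bound on the neutrino cascade that holds for any number of collisions and any oscillation Hamiltonian.

For masses of 10, 30 and 100~GeV and $\tau=10^3$~s we find $\Delta\Neff<(1.5\text{--}2.8)\times10^{-3}$. Every entry of Table~\ref{tab:results} lies below $0.02$. This is smaller than the error of about $0.03$ expected from the next generation of CMB surveys~\cite{S4}, so an excess found by them could not be attributed to these relics.

We claim no improvement for masses below 10~GeV, where Ref.~\cite{Chang} applies, or for $\tau\gtrsim10^4$~s, where Ref.~\cite{B25} does. The nuclear response has been estimated analytically, and no BBN code was run. A network calculation with helium break-up, using Eq.~(\ref{eq:Rn}) as a minimal source, should tighten the limits.

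\end{document}
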